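\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\title[A uniform Weyl law for Steklov eigenvalues]{A uniform Weyl law for the
Steklov eigenvalues of finite volume negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Steklov counting function of every finite volume hyperbolic
surface with geodesic boundary, up to an error bounded by a universal multiple
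of the Euler characteristic. The formula holds for all values of the spectral
parameter, with no assumption on the systole or the boundary lengths, and the
order of the error is optimal. Its main term is the Weyl term plus an explicit
contribution from each short orthogeodesic. As consequences, we obtain the
$k$-th eigenvalue with relative error $O(|\chi|/k)$, the exact rate at which
small eigenvalues accumulate under degeneration, and an upper bound with the
optimal leading constant. The law holds more generally in pinched negative
curvature, where it is expressed through the distance from the boundary to its
cut locus. The proof uses Dirichlet--Neumann bracketing on cells half a
wavelength long.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected, orientable, complete Riemannian surface of finite
volume whose boundary consists of $b\ge1$ closed geodesics of total length $L$.
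We assume that its Gaussian curvature lies in $[-1,-\kappa]$ for some
$\kappa\in(0,1]$, and we write $\chi<0$ for its Euler characteristic. The
Steklov problem
\[
\Delta u=0\ \text{ in }\Sigma,\qquad
\partial_\nu u=\sigma u\ \text{ on }\partial\Sigma,\qquad u\in H^1(\Sigma),
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow\infty$. We
study how the counting function $N(\sigma)=\#\{k\ge0:\sigma_k<\sigma\}$ depends
on the geometry of $\Sigma$.

For the first $b$ eigenvalues, Perrin \cite{Per24} and Hassannezhad, M\'etras
and Perrin \cite{HMP24} proved analogues of the Schoen--Wolpert--Yau inequality
\cite{SWY80}, in terms of short separating multi-geodesics; see also
\cite{CCH26}. The lower bounds in \cite{HMP24} contain a term that decays
exponentially with the length of the longest boundary component, because a long
boundary may come very close to itself.

At the other end of the spectrum, a fixed surface satisfies Weyl's law
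$N(\sigma)=\sigma L/\pi+O(1)$, and much finer asymptotics are known
\cite{GPPS14}. The quantitative comparisons with the boundary Laplacian in
\cite{PS19,CGH20} depend on the normal injectivity radius of the boundary, so
they deteriorate for the same reason. This cannot be avoided, since a thin neck
makes the spectrum collapse \cite{GP10,BHM21}.

In this article, we find the law that replaces Weyl's and holds on all these
surfaces at once. Set
\[
\omega_+(p)=p\tanh p,\qquad \omega_-(p)=p\coth p,\qquad p\ge0,
\]
so that $\omega_+(0)=0$ and $\omega_-(0)=1$. Let $p_\pm$ be the inverse
functions, with $p_-(v)=0$ for $v\le1$. For $z\in\partial\Sigma$, let
$h(z)\in(0,\infty]$ be the \emph{cut distance}: the time up to which the normal
geodesic from $z$ minimises the distance to $\partial\Sigma$. Define
\[
W(\sigma)=\frac1{2\pi}\int_{\partial\Sigma}
\frac{p_+(\sigma h)+p_-(\sigma h)}{h}\dd s,
\]
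where the integrand is read as $2\sigma$ if $h=\infty$.

\begin{theorem}\label{thm:main}
There is a constant $C$ depending only on $\kappa$ such that
\[
|N(\sigma)-W(\sigma)|\le C|\chi|\qquad\text{for all }\sigma>0.
\]
\end{theorem}

The linear dependence on $|\chi|$ is optimal (Remark \ref{rem:sharp}). Thus the
distribution of $h$ determines the whole spectrum up to a shift of the index by
$O(|\chi|)$. Short closed geodesics and cusps affect $N-W$ only within this
error. For individual eigenvalues we obtain the following.

\begin{corollary}\label{cor:eig}
For $k\ge2C|\chi|$ we have, with constants depending only on $\kappa$,
\[
\sigma_k=\Big(1+O\Big(\frac{|\chi|}{k}\Big)\Big)W^{-1}(k)
\ \asymp\ \min\Big\{\frac kL,\
k^2\Big(\int_{\partial\Sigma}h^{-1/2}\dd s\Big)^{-2}\Big\}.
\]
\end{corollary}

The theorem gives no lower bound for the first $O(|\chi|)$ eigenvalues, which
can be made arbitrarily small by pinching interior geodesics. In particular, we
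do not address the question in \cite{HMP24} on the optimal power of $|\chi|$ in
the bound for $\sigma_1$.

On hyperbolic surfaces the main term has a closed form. Recall that an
\emph{orthogeodesic} is a geodesic arc $\gamma$ perpendicular to
$\partial\Sigma$ at both ends; we denote its length by $|\gamma|$. Put
\[
D(v)=p_+(v)+p_-(v)-2v,\qquad
G(x)=\frac1\pi\int_{-\infty}^\infty\frac{D(x\cosh r)}{x\cosh r}\dd r .
\]

\begin{theorem}\label{thm:hyp}
Let $\Sigma$ be hyperbolic, and let $\gamma$ range over its unoriented
orthogeodesics of length at most $\arsinh(1)$. Then, with universal constants,
\begin{align}
N(\sigma)&=\frac{\sigma L}{\pi}
+\sigma\sum_\gamma G\Big(\frac{\sigma|\gamma|}2\Big)+O(|\chi|),
&&\sigma>0,\label{eq:hyp}\\
N(\sigma)&=\frac{\Gamma(1/4)^2}{\pi^{3/2}}
\sum_\gamma\sqrt{\frac{\sigma}{|\gamma|}}+O(|\chi|),
&&0<\sigma\le1.\label{eq:small}
\end{align}
\end{theorem}

For the Laplacian, the accumulation of eigenvalues on degenerating hyperbolic
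surfaces was studied by Wolpert \cite{Wol87}, and by Ji and Zworski
\cite{JZ93}, who estimated the remainder for a fixed topology and spectral
window. There the accumulation is logarithmic in the pinched lengths and occurs
only from $1/4$ upwards \cite{OR09}. By \eqref{eq:small}, Steklov eigenvalues
accumulate at a power rate, and there is no threshold.

Finally, every compact orientable surface of genus $g$ satisfies
$\sigma_kL\le2\pi(k+g+b-1)$ \cite{Kar17}. In pinched negative curvature we can
halve the leading constant, which is best possible by Weyl's law.

\begin{corollary}\label{cor:polya}
There is a constant $C'$ depending only on $\kappa$ such that
\[
\sigma_kL\le\pi k\Big(1+\frac{C'}{\log(k/|\chi|)}\Big),\qquad k\ge2|\chi|.
\]
\end{corollary}

The logarithmic term is also sharp, because $G$ takes negative values (Remark
\ref{rem:log}).

The relation $v=p\tanh p$ is the dispersion relation for water waves, and $W$
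is the phase integral suggested by the ray theory of waves over a slowly
varying bottom \cite{Kel58}. The difficulty is to justify it with a
\emph{bounded} error on each thin strip of $\Sigma$, although a strip may carry
arbitrarily many oscillations and contain turning points. We use the classical
Dirichlet--Neumann bracketing, in which each cut usually costs one eigenvalue.
As in Sturm's oscillation theory, this loss disappears if the cuts are half a
wavelength apart. Moreover, the linear variation of the width across such a
cell has no first-order effect, and the second-order errors are summable.

The paper is organised in two further sections. Section \ref{sec:prelim}
describes the model problems and the thin strips, and contains two elementary
index estimates. In Section \ref{sec:proof}, we count the eigenvalues of one
strip and then deduce the results above.

\section{Preliminaries}\label{sec:prelim}

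The constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on
$\kappa$ unless otherwise stated.

\subsection*{Steklov problem}
The \emph{index} of a quadratic form is the largest dimension of a subspace on
which it is negative definite. By the variational characterisation,
$N(\sigma)$ is the index of
\[
Q(u)=\int_\Sigma|\nabla u|^2-\sigma\int_{\partial\Sigma}u^2 .
\]
For a Lipschitz subdomain $\Omega$, let $\ind^N(\Omega)$ be the index of the
same form with the integrals restricted to $\Omega$ and
$\overline\Omega\cap\partial\Sigma$. Let $\ind^D(\Omega)$ be its index on
functions vanishing on the rest of $\partial\Omega$. If the $\Omega_j$ are
disjoint and their closures cover $\partial\Sigma$, then
\begin{equation}\label{eq:bracket}
\sum_j\ind^D(\Omega_j)\le N(\sigma)\le\sum_j\ind^N(\Omega_j).
\end{equation}

Our model is a rectangle $I\times(0,1)$ with a bounded weight $P$ and the form
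\[
q_P(u)=\iint|\nabla u|^2\dd x\dd y-\int_IP(x)u(x,1)^2\dd x .
\]
In the \emph{even} problem there is no condition at $y=0$, and we write
$(\omega,p)=(\omega_+,p_+)$. In the \emph{odd} problem $u=0$ at $y=0$, and
$(\omega,p)=(\omega_-,p_-)$. The superscripts $D$ and $N$ now refer to the
vertical sides. Separation of variables gives the eigenvalues
$\omega(n\pi/|I|)$, with $n\ge1$ or $n\ge0$ respectively. So for a constant
weight $v$,
\begin{equation}\label{eq:flat}
\big|\ind^{D,N}(q_v)-|I|\,p(v)/\pi\big|\le1 .
\end{equation}
The same holds if $I$ is a circle.

The function $\omega$ is smooth and even, with $\omega''(0)>0$ and $\omega'>0$
on $(0,\infty)$, and $\omega(p)-p$ decays like $pe^{-2p}$ together with its
derivatives. Hence
\begin{gather}
\omega(p)-\omega(0)\asymp p\,\omega'(p)\asymp\frac{p^2}{1+p},\qquad
p\,|\omega''(p)|\lesssim\omega'(p),\label{eq:omega}\\
|p(v)-v|\lesssim\sqrt v\,e^{-v},\qquad
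\max\{v,\sqrt v\}\le p_+(v)\lesssim v+\sqrt v,\qquad p_-(v)\le v .\label{eq:p}
\end{gather}

\subsection*{Thick-thin decomposition}
We only need the thin regions between two nearby arcs of the boundary. The
universal cover $\widetilde\Sigma$ is a convex subset of the universal cover of
the double of $\Sigma$, bounded by complete geodesics which we call
\emph{boundary lines}. By comparison with the hyperbolic plane, a line at
distance at most $1/2$ from a point subtends an angle at least
$2\arctan(1/\sinh\frac12)>2\pi/3$. A ray from a point of $\widetilde\Sigma$
exits through at most one boundary line. Therefore
\begin{equation}\label{eq:three}
\text{no point of $\widetilde\Sigma$ is within distance $1/2$ of three boundary
lines.}
\end{equation}

Two boundary lines $B,B'$ have a common perpendicular $\gamma$. In Fermi
coordinates about $\gamma$, the region between them is
$\mathbb R\times[0,|\gamma|]$ with metric $\mathrm dr^2+J(r,y)^2\mathrm dy^2$.
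Here $J(0,y)=1$, $J_r(0,y)=0$ and $\kappa J\le J_{rr}\le J$, so that
$|J_r|\le J$. The coordinate $r$ is arc length on both lines. The
\emph{half-width}
\[
H(r)=H_\gamma(r)=\frac12\int_0^{|\gamma|}J(r,y)\dd y
\]
satisfies
\begin{equation}\label{eq:H}
H'(0)=0,\qquad \kappa H\le H''\le H,\qquad |H'|\le H .
\end{equation}
In the hyperbolic case $H=\frac12|\gamma|\cosh r$. In general,
$H(r+s)\ge H(r)\cosh(\sqrt\kappa s)$ for $r,s\ge0$. Hence, for each fixed
$\alpha>0$ and all $r\ge0$,
\begin{equation}\label{eq:growth}
\int_0^rH^\alpha\lesssim H(r)^\alpha,\qquad
\int_r^\infty H^{-\alpha}\lesssim H(r)^{-\alpha},
\end{equation}
and similarly for $r\le0$.

Fix $\eps=1/100$ and let $0<\tau\le2\eps$. If $|\gamma|<2\tau$, we call
$S_\gamma(\tau)=\{(r,y):H(r)\le\tau\}$ a \emph{strip}. Let $n_\tau$ be the
number of orthogeodesics of $\Sigma$ with $|\gamma|<2\tau$, and let
$\Gamma_\tau$ be the part of $\partial\Sigma$ outside their strips.

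\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(i)] The strips embed disjointly in $\Sigma$, and $h=H(1+O(H^2))$ on
their intersection with $\partial\Sigma$.
\item[(ii)] On $\Gamma_\tau$ we have $h\ge\tau/2$, and the normal collar of
width $\tau/4$ over $\Gamma_\tau$ does not meet the strips.
\item[(iii)] If $\tau\le\eps$, then $n_\tau\lesssim|\chi|$,
$\ n_\tau\log(\eps/\tau)\le L$, and $|\Gamma_\tau|\lesssim|\chi|\log(1/\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every point of a strip is within $2\tau$ of both $B$ and $B'$. By
\eqref{eq:three}, the strip meets no third line, so it lies in
$\widetilde\Sigma$, and strips of different pairs of lines are disjoint. A deck
transformation preserving $\{B,B'\}$ fixes the midpoint of $\gamma$ and is
therefore trivial. This proves the first claim.

Between $B$ and $B'$, let $t=\int_0^yJ$. Then $|\nabla t|^2\le1+t^2$, so
$\arsinh t\le\dist(\cdot,B)\le t$. Adding the analogous estimate for $B'$ gives
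\begin{equation}\label{eq:dist}
\arsinh(2H)\le\dist(\cdot,B)+\dist(\cdot,B')\le2H .
\end{equation}
Let $z_s$ be the normal geodesic from a point $z_0\in B$ of the strip. It
starts tangent to a level set of $r$, and $|\nabla^2r|\le1$. So
$|r(z_s)-r(z_0)|\le s^2/2$, and $H$ changes along it by a factor at most
$e^{s^2/2}$. By \eqref{eq:dist}, $z_s$ first becomes equidistant from $B$ and
$B'$ at $s=H(1+O(H^2))$. By \eqref{eq:three}, this $s$ equals $h(z_0)$.

(ii) If $z_0\in B$ lies over $\Gamma_\tau$, then \eqref{eq:dist} gives
$\dist(z_0,B')\ge\arsinh(2\tau)\ge\tau$ for every other line $B'$. Thus
$h(z_0)\ge\tau/2$. By \eqref{eq:three}, the point $z_s$ with $s\le\tau/4$ can
only lie in a strip with one side on $B$. For such a strip, $|r(z_s)|$ is
convex in $s$ with zero initial derivative, hence nondecreasing. So $z_s$ stays
outside the strip.

(iii) If $|\gamma|<2\eps$, then $S_\gamma(2\eps)$ has area
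$2\int H\ge2\int|H'|\ge4\eps$. The collar over $\Gamma_\eps$ has area at least
$\eps|\Gamma_\eps|/4$. Since $|\Sigma|\le2\pi|\chi|/\kappa$, we get
$n_\eps+|\Gamma_\eps|\lesssim|\chi|$. By the exponential growth of $H$, the set
$\{\tau\le H\le\eps\}$ has length $O(\log(1/\tau))$ in each strip, which gives
the bound on $|\Gamma_\tau|$. Finally, if $|\gamma|<2\tau$, the sides of
$S_\gamma(\eps)$ have length at least $\log(\eps/\tau)$, because $|H'|\le H$.
\end{proof}

We need two index estimates. The first is a rough bound for a string.

\begin{lemma}\label{lem:string}
Let $H$ be positive, continuous and nondecreasing on a compact interval, and
let $\mu>0$. The form $\int(Hf'^2-\mu f^2)\dd r$ has index at most
$1+\sqrt\mu\int H^{-1/2}\dd r$.
\end{lemma}

\begin{proof}
In the variable $t=\int H^{-1/2}\dd r$, the form is
$\int\sqrt H\,(f_t^2-\mu f^2)\dd t$. Cut the $t$-interval into the least
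possible number of pieces of length at most $\mu^{-1/2}$, and require $f$ to
vanish at their right endpoints. On each piece, monotonicity and the
Cauchy--Schwarz inequality give
$\sqrt H f^2\le\mu^{-1/2}\int\sqrt Hf_t^2\dd t$. So the form is nonnegative
under these conditions.
\end{proof}

The second is the key lemma. It shows that a linear perturbation of the weight
affects a cell of half a wavelength only at second order.

\begin{lemma}\label{lem:cell}
Let $I=(-\lambda/2,\lambda/2)$, $p_0=\pi/\lambda$ and
$U_0=\omega(p_0)-\omega(0)$. Suppose that $|\alpha|\lambda/2\le\delta U_0$ with
$\delta\le1/2$.
\begin{enumerate}
\item[(i)] If $P(x)>\omega(p_0)+\alpha x$ on $I$, then $\ind^D(q_P)\ge1$.
\item[(ii)] If $P(x)\le\omega(p_0)+\alpha x-2\delta^2U_0$ on $I$, then
$\ind^N(q_P)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test with the harmonic function with trace $\cos(p_0x)$, and use
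$\int_Ix\cos^2(p_0x)\dd x=0$.

For (ii), expand $f=u(\cdot,1)=\sum_{n\ge0}c_n\varphi_n$ in the orthonormal
Neumann eigenfunctions of $I$. Then
$\iint|\nabla u|^2\ge\sum\omega(np_0)c_n^2$. For $n\ge2$ we have
$\omega(np_0)-\omega(p_0)\ge U_0$, because $\tanh$ is increasing and $\omega_-$
is convex. Suppose $c_0=0$ and write $f=c_1\varphi_1+g$. Since $\varphi_1^2$ is
even, $\int_Ix\varphi_1^2=0$. Therefore
\[
q_P(u)\ge U_0\big((1-\delta)\|g\|^2-2\delta|c_1|\|g\|+2\delta^2c_1^2\big)
\ge\tfrac12U_0\big(\|g\|-2\delta|c_1|\big)^2\ge0. \qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first treat a symmetric model of half a strip.

\begin{proposition}\label{prop:wkb}
For every $C_1\ge1$ there is $\tau_0=\tau_0(\kappa,C_1)\in(0,\eps]$ with the
following property. Let $\sigma>0$ and
\begin{equation}\label{eq:tau}
\tau=\min\{\tau_0,\sigma^{-2/3}\}.
\end{equation}
Let $H:[0,R]\to(0,\tau]$ satisfy \eqref{eq:H}. Put $V=\sigma H$ and
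$x(r)=\int_0^r\mathrm dr/H$. Let $a_1,a_2,a_3$ be measurable functions of $x$
with $|a_i-1|\le C_1H^2$, and consider on $(0,x(R))\times(0,1)$ the form
\[
q(u)=\iint a_1|\nabla u|^2\dd x\dd y-\int a_2V\,u(x,1)^2\dd x .
\]
Then, in both the even and the odd problem,
\[
\ind^{D,N}(q)=\frac1\pi\int_0^{x(R)}p(a_3V)\dd x+O(1),
\]
where the constant depends only on $\kappa$ and $C_1$.
\end{proposition}

\noindent\emph{Sketch of the proof.} Let $\theta$ be the ratio of the wavelength
to the scale on which the wavelength varies. Where $\theta$ is small, we use
cells whose length is half a wavelength up to a relative error of order
$\theta^2+H^2$. By Lemma \ref{lem:cell}, slightly longer cells have Dirichlet
index at least one, and slightly shorter cells have Neumann index at most one.
The two numbers of cells differ by $O(1)$. The region where $\theta$ is not
small carries only $O(1)$ eigenvalues.

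\begin{proof}[Proof of Proposition \ref{prop:wkb}]
Constants may depend on $C_1$ in this proof. Primes denote derivatives in $r$.
Let $r_0$ be the first point where $V\ge\omega(0)$, with $r_0=R$ if there is
none. On $(r_0,R]$ define
\[
U=V-\omega(0),\qquad p=p(V),\qquad
\theta=\frac{H}{\rho p},\qquad \eta=\theta^2+H^2,
\]
where $\rho=1$ in the even problem and $\rho=\min\{1,r-r_0\}$ in the odd
problem. In the even problem $r_0=0$, and we include this endpoint.

We claim that $\rho|U'|+\rho^2|U''|\lesssim U$. In the even problem this is
\eqref{eq:H}. In the odd problem, Taylor's formula on $[r-\rho,r]$ and
\eqref{eq:H} give
\[
U(r)\ge\rho V'(r-\rho)+\frac{\kappa\rho^2}{2e}V(r),\qquad
0\le V'(r)\le V'(r-\rho)+\rho V(r),
\]
and the claim follows. Since $\partial_x=H\partial_r$ and $H/\rho=\theta p$, we
deduce from \eqref{eq:omega} that
\begin{equation}\label{eq:slow}
\frac{|U_x|}U+\frac{|p_x|}p+\frac{|H_x|}H+\frac{|\rho_x|}\rho\lesssim\theta p,
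\qquad
\frac{|U_{xx}|}U+\frac{|p_{xx}|}p\lesssim\theta^2p^2 .
\end{equation}
Also $V/U\lesssim1+p^{-2}$ and $H/p\le\theta$, so
\begin{equation}\label{eq:distort}
H^2V\lesssim\eta U .
\end{equation}
Finally, \eqref{eq:growth} and \eqref{eq:tau} give
\begin{equation}\label{eq:H2}
\int H^2(V+\sqrt V)\dd x=\int(\sigma H^2+\sqrt\sigma H^{3/2})\dd r
\lesssim\sigma\tau^2+\sqrt\sigma\,\tau^{3/2}\lesssim1 .
\end{equation}

We shall choose a large constant $A$, then a small $\theta_0$, and then a small
$\tau_0$. Let $\mathcal G=\{\theta\le\theta_0\}$. In the even problem
$\theta=\sigma^{-1}\tanh p$ is increasing, and in the odd problem
$\theta=(\rho\sigma\tanh p)^{-1}$ is decreasing. So $\mathcal G$ is an
interval, possibly empty, and so is its complement $\mathcal B$ in $[0,R]$.

\smallskip
\emph{Counting on $\mathcal G$.} For each choice of sign, divide $\mathcal G$
from left to right into cells $I$ with
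\[
\int_Ip\,(1\pm A\eta)\dd x=\pi,
\]
followed by one incomplete cell. Given $A$, we take $\theta_0$ and $\tau_0$ so
small that $A\eta$ is small on $\mathcal G$. Then $\int_Ip\dd x\le2\pi$. By
\eqref{eq:slow}, we may assume that each of $U,p,H,\theta,\eta$ varies by a
factor at most $2$ on a cell.

Consider a complete cell, of length $\lambda$ and midpoint $x_c$ in the
variable $x$. Evaluate $U,p,\theta,\eta$ at $x_c$. The implicit constants in
this paragraph do not depend on $A$. By \eqref{eq:slow}, the integral of the
function $p$ over $I$ is $\lambda p\,(1+O(\theta^2))$, since the linear term
integrates to zero. Hence
\[
p_0:=\pi/\lambda=p\,\big(1\pm A\bar\eta+O(\eta)\big),
\qquad \bar\eta\in[\eta/4,4\eta].
\]
For large $A$, it follows from \eqref{eq:omega} that
\[
\pm\big(\omega(p_0)-V(x_c)\big)\asymp A\eta U,\qquad
\omega(p_0)-\omega(0)\asymp U .
\]
Replacing $a_1$ by its infimum or supremum on $I$, we bound $q$ below or above
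by a positive multiple of a form $q_P$. By \eqref{eq:slow} and
\eqref{eq:distort},
\[
P(x)=V(x_c)+V_x(x_c)(x-x_c)+O(\eta U),\qquad
|V_x(x_c)|\lambda\lesssim\theta U .
\]
Thus Lemma \ref{lem:cell} applies with $\delta=O(\theta)$, once $A$ is large
enough. Each complete cell has $\ind^N\le1$ for the sign $+$, and $\ind^D\ge1$
for the sign $-$.

The incomplete cell has index $O(1)$ by \eqref{eq:flat}. Moreover,
$p(a_3V)=p\,(1+O(\eta))$ on $\mathcal G$ by \eqref{eq:distort}. Counting the
cells and using \eqref{eq:H2}, we obtain
\[
\ind^{D,N}(q|_{\mathcal G})=\frac1\pi\int_{\mathcal G}p(a_3V)\dd x+O(1+E),
\qquad
E:=\int_{\mathcal G}\theta^2p\dd x=\int_{\mathcal G}\frac\theta\rho\dd r .
\]
By bracketing, it remains to bound $E$, $\ind^N(q|_{\mathcal B})$ and
$\int_{\mathcal B}p(a_3V)\dd x$ by constants.

\smallskip
\noindent\textbf{Case 1. The even problem.} Up to endpoints,
$\mathcal G=[0,r_1]$ and $\mathcal B=[r_1,R]$. By \eqref{eq:p},
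$\theta\le\sqrt{H/\sigma}$. If $\mathcal G\ne\emptyset$, then
$E\lesssim\sqrt{H(r_1)/\sigma}$ by \eqref{eq:growth}. This is at most $1$ when
$\sigma\ge1$. When $\sigma\le1$, we have $p\asymp\sqrt V$, so it is comparable
to $\theta(r_1)\le\theta_0$.

If $\mathcal B\ne\emptyset$, then $\theta(r_1)\ge\theta_0$, and so
$\sigma\le H(r_1)/\theta_0^2$. In particular $V\le1/8$ for small $\tau_0$. Let
$\bar u(x)=\int_0^1u\dd y$. Since $u(x,1)^2\le2\bar u^2+2\int_0^1u_y^2\dd y$,
we have
\[
q|_{\mathcal B}(u)\ge\int_{\mathcal B}\big(\tfrac12\bar u_x^2-4V\bar u^2\big)\dd x
=\int_{\mathcal B}\big(\tfrac12H\bar u'^2-4\sigma\bar u^2\big)\dd r .
\]
By Lemma \ref{lem:string}, \eqref{eq:p} and \eqref{eq:growth},
\[
\ind^N(q|_{\mathcal B})+\int_{\mathcal B}p(a_3V)\dd x
\lesssim1+\sqrt\sigma\int_{\mathcal B}H^{-1/2}\dd r\lesssim1+\theta_0^{-1}.
\]

\noindent\textbf{Case 2. The odd problem.} Up to endpoints,
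$\mathcal B=[0,r_1]$ and $\mathcal G=[r_1,R]$, with $r_1\ge r_0$. For
$r\ge r_0+1$ we have $V\ge\cosh\sqrt\kappa$, so $\tanh p\gtrsim1$ and
$\theta\lesssim1/\sigma\le H$. For small $\tau_0$, this shows that
$r_1\le r_0+1$. Since $H/p$ is decreasing, if $\mathcal G\neq\emptyset$ we get
\[
E\lesssim\frac{H}{p}(r_1)\int_{r_1}^\infty\frac{\mathrm dr}{(r-r_0)^2}
+\int_0^RH\dd r\lesssim\theta(r_1)+\tau\lesssim1 .
\]

Split $\mathcal B$ into the intervals on which $V\le1/2$, $1/2<V<1$ and
$V\ge1$; some may be empty. On the first, $p(a_3V)=0$, and $q\ge0$ because
$u(x,1)^2\le\int_0^1u_y^2\dd y$. On each of the other two, let $\lambda$ be the
$x$-length, and let $v$ be the larger of $\sup(a_2V)/\inf a_1$ and
$\sup(a_3V)$. By \eqref{eq:flat}, it suffices to show that
$\lambda\,p(v)\lesssim1$.

The second interval has $r$-length $O(1)$, and $H$ varies on it by a factor at
most $2$. So $\lambda\lesssim1/H$ and $v\le1+O(H^2)$, which gives
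$p(v)\lesssim H$ by \eqref{eq:omega}. The third interval is $[r_0,r_1]$.
Evaluating all functions at $r_1$, we have $\lambda\lesssim\rho/H$ and
$v\le V(1+O(H^2))$, so $p(v)\lesssim p+H$. Hence
$\lambda\,p(v)\lesssim\theta^{-1}+1\le\theta_0^{-1}+1$.
\end{proof}

In variable curvature, a strip need not have a reflection symmetry. The next
lemma removes the asymmetry by a change of coordinates. From now on, $\tau$ is
given by \eqref{eq:tau}, where $C_1$ is the universal constant that appears in
the proof below.

\begin{lemma}\label{lem:strip}
Each strip $S=S_\gamma(\tau)$ satisfies
\begin{align*}
\ind^{D,N}(S)
&=\frac1\pi\int_{\{H\le\tau\}}\frac{(p_++p_-)(\sigma H)}H\dd r+O(1)\\
&=\frac1{2\pi}\int_{S\cap\partial\Sigma}\frac{(p_++p_-)(\sigma h)}h\dd s+O(1).
\end{align*}
\end{lemma}

\begin{proof}
Write $\{H\le\tau\}=[-R_-,R_+]$. Since
$\cosh(\sqrt\kappa R_\pm)\le\tau/H(0)\le\cosh R_\pm$, we have $R_+\asymp R_-$.
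Call $S$ \emph{short} if $\min R_\pm\le5\tau$, and in this case let $\psi=0$.
Otherwise, let $\psi(r)\in[0,1]$ be a cutoff that vanishes at both ends, equals
$1$ at distance at least $\tau$ from them, and satisfies $|\psi'|\le2/\tau$.
With $x(r)=\int_0^r\mathrm dr/H$, define
\[
Y=-1+\frac1H\int_0^yJ,\qquad F=\int_0^yY_r\,J,\qquad X=x(r)-\psi F .
\]
The bounds $|J_r|,|J_{rr}|\le J$ give $Y_r,Y_{rr}=O(1)$ and $F,F_r=O(H)$, with
universal constants. In the orthonormal coframe $e^1=\mathrm dr$,
$e^2=J\,\mathrm dy$, we find
\[
H\dd X=\big(1+O((1+|\psi'|)H^2)\big)e^1-\psi HY_r\,e^2,\qquad
H\dd Y=HY_r\,e^1+e^2 .
\]
The Jacobian is positive, so $X$ is increasing along each level curve of $Y$.
Therefore $(X,Y)$ is a diffeomorphism from $S$ onto
$[x(-R_-),x(R_+)]\times[-1,1]$.

Let $\widehat H=H\circ x^{-1}$. Since $X-x(r)=O(H)$, we have
$\widehat H(X)=H(1+O(H^2))$. Where $\psi\equiv1$, the cross terms of order $H$
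in $H^2(\mathrm dX^2+\mathrm dY^2)$ cancel. So there the metric equals
\[
\widehat H(X)^2(\mathrm dX^2+\mathrm dY^2)
\]
up to a factor $1+O(\widehat H^2)$, in the sense of quadratic forms. Everywhere
else the same holds up to a factor $1+O(\tau)$.

Cut off a piece of $X$-length $3$ at each end of the rectangle. These two
pieces contain the region where $\psi\ne1$. If $S$ is short, regard all of it
as one such piece. On an end piece, of $X$-length $\lambda=O(1)$, the form $Q$
lies between positive multiples of flat forms with constant weights
$\sigma\tau(1+O(\tau))=\sigma\tau+O(1)$. By \eqref{eq:flat} and \eqref{eq:p},
its indices and its contributions to both integrals in the statement all equal
$2\lambda\sigma\tau/\pi+O(1)$.

Cut the remaining rectangle along $X=0$. On each half, $Q$ lies between the
forms
\[
\iint(1\mp C_1\widehat H^2)|\nabla u|^2\dd X\dd Y
-\int(1\pm C_1\widehat H^2)\,\sigma\widehat H\,
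\big(u(X,1)^2+u(X,-1)^2\big)\dd X .
\]
These split into an even and an odd part under $Y\mapsto-Y$. Proposition
\ref{prop:wkb} with $a_3=1$ gives the first formula. By Lemma
\ref{lem:geom}(i), we may also take $a_3=h/H$, with $h$ evaluated on either
side of $S$. Then $p(\sigma h)h^{-1}\mathrm dr=a_3^{-1}p(a_3V)\dd x$, and by
\eqref{eq:H2} the factor $a_3^{-1}$ changes the integral by $O(1)$. Averaging
over the two sides gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply \eqref{eq:bracket} to the strips and to the collars of width
$d=\tau/4$ over the components of $\Gamma_\tau$. By Lemma \ref{lem:geom}, these
pieces are disjoint, and there are at most $b+3n_\tau\lesssim|\chi|$ of them.

In normal coordinates, the metric of a collar is flat up to a factor
$1+O(d^2)$. After rescaling by $d$, \eqref{eq:flat} and \eqref{eq:p} show that
the two indices of the collar over a component of length $\lambda$ are
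\[
\frac{\lambda}{\pi d}\,p_\pm\big(\sigma d(1+O(d^2))\big)+O(1)
=\frac{\sigma\lambda}\pi+O(1+\lambda\zeta),\qquad
\zeta:=\sigma\tau^2+\sqrt{\sigma/\tau}\,e^{-\sigma\tau/8}.
\]
Since $h\ge\tau/2$ on $\Gamma_\tau$, the contribution of this component to
$W(\sigma)$ is also $\sigma\lambda/\pi+O(\lambda\zeta)$. By \eqref{eq:tau},
$\zeta\log(1/\tau)$ is bounded uniformly in $\sigma$. So
$|\Gamma_\tau|\zeta\lesssim|\chi|$ by Lemma \ref{lem:geom}(iii). Adding the
second formula of Lemma \ref{lem:strip} over all strips proves the theorem.
\end{proof}

If we use the first formula of Lemma \ref{lem:strip} instead, we obtain
\begin{align}
N(\sigma)&=\frac{\sigma|\Gamma_\tau|}\pi+\frac1\pi\sum_\gamma
\int_{\{H_\gamma\le\tau\}}\frac{(p_++p_-)(\sigma H_\gamma)}{H_\gamma}\dd r
+O(|\chi|)\label{eq:N1}\\
&=\frac{\sigma L}\pi+\frac1\pi\sum_\gamma
\int_{\{H_\gamma\le\tau\}}\frac{D(\sigma H_\gamma)}{H_\gamma}\dd r
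+O(|\chi|).\label{eq:N2}
\end{align}

\begin{proof}[Proof of Corollary \ref{cor:eig}]
The functions $\omega_\pm(p)/p^2$ are decreasing, so
$W(t\sigma)\ge\sqrt t\,W(\sigma)$ for $t\ge1$. In particular, $W$ is an
increasing homeomorphism of $(0,\infty)$. We have $N(\sigma_k)\le k$, and
$N(\sigma)>k$ for $\sigma>\sigma_k$. So $|W(\sigma_k)-k|\le C|\chi|$, and
therefore
\[
(1-C|\chi|/k)^2\le\sigma_k/W^{-1}(k)\le(1+C|\chi|/k)^2 .
\]
The last estimate follows because \eqref{eq:p} gives
$W(\sigma)\asymp\sigma L+\sqrt\sigma\int_{\partial\Sigma}h^{-1/2}\dd s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The orthogeodesics of length at most $\arsinh(1)$ double to disjoint simple
closed geodesics \cite[Chapter 4]{Bus92}, so there are at most $3|\chi|$ of
them. For each one, \eqref{eq:p} and \eqref{eq:growth} give
\[
\int_{\{H_\gamma\ge\tau\}}\frac{|D(\sigma H_\gamma)|}{H_\gamma}\dd r
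\lesssim\sqrt{\sigma/\tau}\,e^{-\sigma\tau}\lesssim1 .
\]
We may thus extend the integrals in \eqref{eq:N2} to $\mathbb R$. Since
$H_\gamma=\frac12|\gamma|\cosh r$, this is \eqref{eq:hyp}.

If $\sigma\le1$, then $\tau=\tau_0$ and $\sigma|\Gamma_\tau|\lesssim|\chi|$. In
\eqref{eq:N1} we have $p_-=0$ and $p_+(v)=\sqrt v+O(v^{3/2})$. By
\eqref{eq:growth}, each integral equals
$\int_{\mathbb R}\sqrt{\sigma/H_\gamma}\dd r+O(1)$. Now \eqref{eq:small}
follows from
$\int_{\mathbb R}(\cosh r)^{-1/2}\dd r=\Gamma(1/4)^2/\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polya}]
Let $m=k/|\chi|\ge2$. Since $W(\sigma)\ge\sigma L/(2\pi)$, Theorem
\ref{thm:main} gives $\sigma_kL\lesssim k$. So we may assume that $m$ is large.
By \eqref{eq:p}, $D$ is bounded, and $D(v)\ge0$ for $v\le1/4$. By
\eqref{eq:growth}, $\int_{\{\sigma H\ge1/4\}}H^{-1}\dd r\lesssim\sigma$. Hence
\eqref{eq:N2} at $\sigma=\sigma_k$ gives
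\[
\sigma_kL/\pi\le k+O(|\chi|+\sigma_kn_\tau).
\]
We now use Lemma \ref{lem:geom}(iii). If $\sigma_k\le\sqrt m$, then
$\sigma_kn_\tau\lesssim\sqrt m\,|\chi|=k/\sqrt m$. Otherwise $\tau\le m^{-1/3}$,
and $\sigma_kn_\tau\lesssim\sigma_kL/\log m\lesssim k/\log m$.
\end{proof}

We finish with two remarks on sharpness.

\begin{remark}\label{rem:sharp}
Take a compact hyperbolic surface of genus zero with $b=|\chi|+2$ boundary
components, all of length $\beta\to0$. The widths of their half-collars tend to
infinity, and the first Steklov--Dirichlet eigenvalue of each half-collar tends
to $(\int_0^\infty\mathrm dt/\cosh t)^{-1}=2/\pi$. Thus $N(1)\ge b$ for small
$\beta$, while $W(1)\to0$. So the error in Theorem \ref{thm:main} cannot be
$o(|\chi|)$.
\end{remark}

\begin{remark}\label{rem:log}
Expanding $p_+=v\coth p_+$ and $p_-=v\tanh p_-$ gives $D(v)\sim-16v^2e^{-4v}$
as $v\to\infty$. So $G(x_0)<0$ for some $x_0$. Consider the hyperbolic pair of
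pants with seams of lengths $\ell,1,1$, where $\ell\to0$. Every other
orthogeodesic crosses a seam, so its length is bounded below by the collar
theorem. Also $L\asymp\log(1/\ell)$. For $\sigma=2x_0/\ell$ and $k=N(\sigma)$,
formula \eqref{eq:hyp} reads $k=\sigma L/\pi-|G(x_0)|\sigma+O(1)$. Since
$\sigma_k\ge\sigma\asymp k/\log k$, we get $\sigma_kL\ge\pi k(1+c/\log k)$ for
some $c>0$. Hence Corollary \ref{cor:polya} is sharp, and no inequality of the
form $\sigma_kL\le\pi k+C(\chi)$ holds.
\end{remark}

\end{document}
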